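# Exact throughput of ultra-dense cellular networks with ergodic deployments and arbitrary fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Andrews found a phase transition, in the near-field path loss exponent $\alpha$, for the throughput of a Poisson cellular network with Rayleigh fading. We determine the exact asymptotic throughput for all $0<\alpha\le d$ in every dimension $d$. This includes the two critical exponents that they left open. The result holds for general fading, for nearest and strongest association, and for every stationary ergodic deployment in which sparse regions are rare enough. For multi-slope path loss, we show that the required degree of rarity is sharp. The main step is an approximation of the SINR distribution whose relative error vanishes uniformly over all thresholds.

## 1. Introduction

Let $\lambda$ be the density of base stations, and let the path loss behave like $r^{-\alpha}$ at short distances. The *potential throughput* at threshold $T$ is
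$$\tau(\lambda,T)=\lambda\log_2(1+T)\,\mathbb P(\mathrm{SINR}>T).$$

### Previous results

Zhang and Andrews [1, Theorems 3 and 6] consider a planar Poisson network with Rayleigh fading, nearest-station association and multi-slope path loss. They show that $\tau$ grows linearly if $\alpha>2$ and tends to zero if $\alpha<1$. For $1<\alpha<2$ they state the rate $\lambda^{2-2/\alpha}$, and their proof gives the lower bound. They conjecture a finite limit at $\alpha=1$ and linear growth at $\alpha=2$. The second conjecture conflicts with their Proposition 1, by which coverage vanishes at $\alpha=2$, but that proposition gives no rate.

Gupta, Zhang and Andrews [2] transfer these results to dimension $d$, where the critical exponents are $d/2$ and $d$. Nguyen and Kountouris [3] allow general fading in Poisson networks with strongest-station association, and classify when coverage grows, saturates or vanishes. For bounded path loss in Poisson networks, Liu et al. [4] obtain exponential decay of $\tau$, and AlAmmouri, Andrews and Baccelli [5] show that the Shannon area spectral efficiency converges.

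For non-Poisson deployments, Ganti and Haenggi [6] and Miyoshi and Shirai [7] find the SIR tail as $T\to\infty$ for a single slope $\alpha>d$. In that model the density plays no role.

### What is new

To our knowledge, the following results are new.

1. We give exact asymptotics of $\tau$, with the constant, for all $0<\alpha\le d$ (Theorem 1). In the model of [1], this supplies the missing upper bound and the decay rate for $\alpha<1$. It proves the conjecture at $\alpha=1$, and shows that the true order at $\alpha=2$ is $\lambda/\ln\lambda$.
2. We remove the Poisson and Rayleigh assumptions. The lower bound holds for every stationary ergodic deployment. The matching upper bound needs one condition on point counts, whose rate is sharp (Theorem 3).
3. We approximate the SINR distribution uniformly in the threshold (Theorem 2). This gives the exact growth of the Shannon area spectral efficiency. It also shows that rate adaptation removes the phase transition and that heavy-tailed fading moves it (Corollary 4).

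We borrow two ideas. A law of large numbers for the interference is used in [5]. The Palm change of variables in Lemma 6 follows [6, 7], and [7] points out that it needs an integrability condition. Our main new tool is Lemma 7, which bounds the coverage contributed by sparse regions of an arbitrary stationary process.

We do not treat $\alpha>d$, where the order in [1] is already exact, or bounded path loss.

## 2. Model and results

Write $B_r$ for the closed ball of radius $r$ about the origin of $\mathbb R^d$, and $\kappa$ for the volume of $B_1$. Fix $0<\alpha\le d$ and put $\delta=d/\alpha\ge1$.

**Path loss.** The function $\ell:(0,\infty)\to(0,\infty)$ is nonincreasing and satisfies
$$\lim_{r\downarrow0}r^\alpha\ell(r)=1,\qquad \int_{|y|>1}\ell(|y|)\,dy<\infty,\qquad \inf_{r\ge1}\frac{\ell(r+1)}{\ell(r)}>0 .$$
Let $\beta\in(d,\infty]$ be such that $\ell(r)\ge cr^{-\beta}$ for $r\ge1$, with some $c>0$. The choice $\beta=\infty$ imposes nothing and is always allowed. Every multi-slope function of [1] with first exponent $\alpha$ qualifies, with $\beta$ its last exponent.

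**Network.** Let $\Phi$ be a simple stationary ergodic point process of intensity $1$. At density $\lambda\ge2$ the stations lie at $x/L$, for $x\in\Phi$, where $L=\lambda^{1/d}$. The fading gains $h_x$ are independent of $\Phi$ and are i.i.d. copies of a variable $h\ge0$ with $\mathbb Eh=1$. The noise power is $\sigma^2\ge0$. For the user at the origin, put
$$\ell_x=\ell(|x|/L),\qquad I_x=\sum_{z\in\Phi\setminus\{x\}}h_z\ell_z,\qquad W_x=\sigma^2+I_x .$$
Let $x^*$ be the almost surely unique point of $\Phi$ nearest to the origin, and let $R=|x^*|$. The two association rules give
$$\mathrm{SINR}^{\rm near}=\frac{h_{x^*}\ell_{x^*}}{W_{x^*}},\qquad \mathrm{SINR}^{\max}=\max_{x\in\Phi}\frac{h_x\ell_x}{W_x}.$$
Statements without a superscript apply to both.

**Scales.** For $\alpha<d$ let $\gamma=\int_{\mathbb R^d}\ell(|y|)\,dy$. Define
$$m=\begin{cases}\gamma\lambda,&\alpha<d,\\ \kappa\lambda\ln\lambda,&\alpha=d,\end{cases}
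\qquad
M=\frac m{L^\alpha}=\begin{cases}\gamma\lambda^{1-\alpha/d},&\alpha<d,\\ \kappa\ln\lambda,&\alpha=d.\end{cases}$$
Note that $M\to\infty$ as $\lambda\to\infty$.

**Condition (S).** For some $\varepsilon>0$, as $r\to\infty$,
$$\mathbb P\big(\Phi(B_r)<\varepsilon r^d\big)=o(\varphi(r)),\qquad
\varphi(r)=\begin{cases}r^{-d(\delta-1)(1-d/\beta)},&\alpha<d,\\ 1/\ln r,&\alpha=d.\end{cases}$$

For suitable $\varepsilon$, this probability is exponentially small for Poisson processes and randomly shifted lattices. The same holds for Poisson cluster processes, since one point from each nonempty cluster forms a Poisson process. It also holds for determinantal processes with Hermitian kernel, such as the Ginibre process, whose counts are sums of independent Bernoulli variables [9].

**Theorem 1 (exact throughput).** Fix $T>0$ and $\sigma^2\ge0$.

(a) For every $\Phi$,
$$\liminf_{\lambda\to\infty}M^\delta\,\mathbb P(\mathrm{SINR}>T)\ \ge\ \kappa\,\mathbb E[h^\delta]\,T^{-\delta}\in(0,\infty].$$

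(b) Under (S), the limit exists and equals the right side. Thus, if $\mathbb Eh^\delta<\infty$,
$$\tau(\lambda,T)\sim\log_2(1+T)\times
\begin{cases}\dfrac{\kappa\,\mathbb E[h^\delta]}{(\gamma T)^\delta}\,\lambda^{2-d/\alpha},&\alpha<d,\\[3mm]
\dfrac{\lambda}{T\ln\lambda},&\alpha=d.\end{cases}$$

(c) In place of (S), assume $\beta<\infty$ and $\operatorname{Var}\Phi(B_r)=O(r^d)$. If $\mathbb Eh^\delta<\infty$, then $\tau$ tends to infinity for $\alpha>d/2$, to a positive finite limit for $\alpha=d/2$, and to zero for $\alpha<d/2$.

So at a fixed threshold no ergodic deployment is asymptotically worse than Poisson, and a lattice is no better. At $\alpha=d$ the constant does not depend on the dimension, the fading or the far field either.

For example, take the planar dual-slope Rayleigh model of [1], with critical distance $R_c$, near exponent $1$ and far exponent $\beta$. Then $\gamma=2\pi R_c(\beta-1)/(\beta-2)$, and the limit conjectured in [1] is
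$$\lim_{\lambda\to\infty}\tau(\lambda,T)=\frac{(\beta-2)^2\log_2(1+T)}{2\pi(\beta-1)^2R_c^2T^2}.$$

Next define
$$Y^{\rm near}=h_{x^*}R^{-\alpha},\qquad Y^{\max}=\sup_{x\in\Phi}h_x|x|^{-\alpha},\qquad G(t)=\mathbb P(Y>t).$$
These do not depend on $\lambda$.

**Theorem 2 (uniform approximation).** For strongest association, assume $\mathbb Eh^\delta<\infty$. There is a function $\theta(\lambda)\to0$ such that, for all large $\lambda$ and all $T>0$,
$$\mathbb P(\mathrm{SINR}>T)\ge(1-\theta)\,G(MT).$$
Under (S), also
$$\mathbb P(\mathrm{SINR}>T)\le(1+\theta)\,G(MT)+\theta M^{-\delta}\mathbf 1\{\sigma^2=0\}.$$
In particular, if (S) holds and $\sigma^2>0$, then
$$\sup_{T>0}\left|\frac{\mathbb P(\mathrm{SINR}>T)}{G(MT)}-1\right|\longrightarrow0 .$$

**Theorem 3 (sharpness).** Fix $T$, $\sigma^2$ and the fading law.

(a) Suppose that $\ell(r)\asymp r^{-\beta}$ for $r\ge1$, with $\beta<\infty$, and that $\mathbb Eh^\delta<\infty$. There is a stationary ergodic $\Phi$ that satisfies (S) with $O(\varphi)$ in place of $o(\varphi)$, and for which the conclusion of Theorem 1(b) fails.

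(b) For every $\ell$ and every positive function $f(\lambda)\to0$, there is a stationary ergodic $\Phi$ with $\limsup_{\lambda\to\infty}\mathbb P(\mathrm{SINR}>T)/f(\lambda)=\infty$.

Finally, put $\mathrm{ASE}(\lambda)=\lambda\,\mathbb E\log_2(1+\mathrm{SINR})$ and $\tau^*(\lambda)=\sup_{T>0}\tau(\lambda,T)$.

**Corollary 4.** Assume (S) and $\sigma^2>0$. For strongest association, also assume $\mathbb Eh^\delta<\infty$.

(a) If $\alpha<d$, then, with finite positive constants,
$$\mathrm{ASE}\sim\frac{\mathbb EY}{\gamma\ln2}\,\lambda^{\alpha/d},\qquad \tau^*\sim\frac{\sup_t tG(t)}{\gamma\ln 2}\,\lambda^{\alpha/d}.$$
Under nearest association, the first constant is at most $1/\Gamma(2-\alpha/d)<1.13$ times its value for a Poisson network.

(b) If $\alpha=d$, then
$$\mathrm{ASE}\sim\frac{\lambda\ln\ln\lambda}{\ln2\,\ln\lambda},\qquad\tau^*\sim\frac{\lambda}{\ln 2\,\ln\lambda}.$$

(c) Use nearest association, and let $\mathbb P(h>t)$ be regularly varying with index $-\nu$. If $1<\nu<\delta$, then for fixed $T$,
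$$\mathbb P(\mathrm{SINR}>T)\sim\mathbb E[R^{-\alpha\nu}]\,\mathbb P(h>MT).$$
For $1<\nu<2$, the transition between $\tau\to0$ and $\tau\to\infty$ occurs at $\alpha=d(1-1/\nu)$ rather than at $d/2$.

## 3. The limit law and its tail

We write $\mathbb P^0$ for the Palm distribution. We use the Campbell–Mecke formula and the ergodic theorem, which gives $\Phi(B_r)\sim\kappa r^d$ almost surely [8, Chapters 12–13]. We also use the Chernoff bound $\mathbb P(X<\mathbb EX/2)\le e^{-\mathbb EX/8}$ for binomial or Poisson $X$. The positive constants $c,C$ may change from line to line.

Let $\bar\ell=\min(1,\ell)$, with $\bar\ell(0)=1$. There are constants $c_1\in(0,1]$ and $D\ge1$ such that
$$\ell(r)\le Cr^{-\alpha}\ \ (r>0),\qquad \ell(r)\ge(c_1/r)^\alpha\ \ (r\le2),\tag{1}$$
$$\ell(r')\le D\ell(r)\quad\text{if } r'\ge\max(r/2,\,r-1),\tag{2}$$
$$\bar\ell(r')\le D\bar\ell(r)\quad\text{if } r'\ge r-1.\tag{3}$$
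For $r\le2$, these follow from monotonicity and the behaviour of $\ell$ at zero. For $r>2$, monotonicity and integrability give $\ell(r)\le Cr^{-d}\le Cr^{-\alpha}$, and the last assumption on $\ell$ gives (2) and (3).

**Lemma 5.** Let $\mu$ be a locally finite measure that vanishes near the origin and satisfies $\mu(B_r)\sim\kappa r^d$ as $r\to\infty$. As $\lambda\to\infty$ and $y\to0$ jointly,
$$\int\ell(|z-y|/L)\,\mu(dz)\sim m .$$

*Proof.* Fix $\epsilon>0$. Choose $r_0$ such that every open or closed ball with centre in $B_1$ and radius $r\ge r_0$ has $\mu$-measure between $(1-\epsilon)\kappa r^d$ and $(1+\epsilon)\kappa r^d$.

For $|y|\le1$, let $F(z)=\ell(\max(|z-y|,r_0)/L)$. Each set $\{F>s\}$ with $s>0$ is empty or is such a ball. Integrating over $s$, we find that $\int F\,d\mu$ is within a factor $1\pm\epsilon$ of
$$\int F(z)\,dz=\kappa r_0^d\,\ell(r_0/L)+\lambda\int_{|u|>r_0/L}\ell(|u|)\,du\sim m .$$
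Since $\mu$ vanishes near the origin and $y\to0$, removing the truncation at $r_0$ changes the $\mu$-integral by $O(L^\alpha)=o(m)$. ∎

The lemma applies almost surely to $\mu=\sum_{z\in\Phi\setminus\{0\}}h_z\delta_z$, under both $\mathbb P$ and $\mathbb P^0$. Indeed, the event $\{\Phi(B_r)\sim\kappa r^d\}$ is translation invariant and has probability one, so it also has Palm probability one. The strong law for the marks then gives $\mu(B_r)\sim\kappa r^d$.

Let $G_0(t)=\mathbb P(R^{-\alpha}>t)$. By the Campbell–Mecke formula,
$$\mathbb P(R<r)=\int_{B_r}\mathbb P^0(0\text{ is the point nearest to }y)\,dy .$$
The integrand tends to $1$ as $y\to0$, because $\Phi$ is simple. Hence
$$G_0(t)\le\kappa t^{-\delta},\qquad G_0(t)\sim\kappa t^{-\delta}\quad(t\to\infty).\tag{4}$$
Campbell's formula also gives
$$G^{\rm near}(t)\le G^{\max}(t)\le\mathbb E\#\{x:h_x|x|^{-\alpha}>t\}=\kappa\,\mathbb E[h^\delta]\,t^{-\delta}.\tag{5}$$
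Since $G^{\rm near}(t)=\mathbb E[G_0(t/h);h>0]$, Fatou's lemma with (4) and (5) yields, for both rules,
$$t^\delta G(t)\to\kappa\,\mathbb E h^\delta\qquad(t\to\infty).\tag{6}$$

Put $Z=\ell_{x^*}/W_{x^*}$. Then $\mathrm{SINR}^{\rm near}=h_{x^*}Z$, and $h_{x^*}$ is independent of $Z$. We claim that, almost surely,
$$MZ\to R^{-\alpha},\qquad\text{and}\qquad M\cdot\mathrm{SINR}^{\max}\to Y^{\max}\ \text{ if }\mathbb Eh^\delta<\infty.\tag{7}$$

By Lemma 5, the total received power is asymptotic to $m$. For each $x$ we have $L^{-\alpha}\ell_x\to|x|^{-\alpha}$, which proves the first claim. If $\mathbb Eh^\delta<\infty$, then by (5) only finitely many of the numbers $h_x|x|^{-\alpha}$ exceed any given $t>0$. Together with (1), this gives $L^{-\alpha}\max_xh_x\ell_x\to Y^{\max}$. The station with the largest received power has the largest SINR, and its power is $o(m)$. This proves the second claim.

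Both limits in (7) take values in $(0,\infty)$. By Campbell's formula they have no atoms.

The convergence (7) gives no rate at a fixed $T$, because $MT\to\infty$. We therefore need a joint limit in the density and the threshold. For $\eta>0$, define
$$n_+(t)=\mathbb E\#\{x\in\Phi:\ M\ell_x>tW_x,\ W_x\ge\eta m\}.$$

**Lemma 6.** We have $t^\delta n_+(t)\le C_\eta$ for all $\lambda$ and $t$. As $\lambda\to\infty$ and $t\to\infty$ jointly,
$$\limsup t^\delta n_+(t)\le\kappa\le\liminf t^\delta\,\mathbb P(MZ>t).$$

*Proof.* Under $\mathbb P^0$, put $W(y)=\sigma^2+\sum_{z\ne0}h_z\ell(|z-y|/L)$. For $u\ne0$, put
$$y_u=t^{-1/\alpha}u,\qquad q(u)=\frac{\ell(|y_u|/L)}{tL^\alpha}.$$
The Campbell–Mecke formula and the substitution $y=y_u$ give
$$t^\delta n_+(t)=\int\mathbb P^0\big(\eta\le W(y_u)/m<q(u)\big)\,du,$$
$$t^\delta\,\mathbb P(MZ>t)=\int\mathbb P^0\big(0\text{ is nearest to }y_u,\ W(y_u)/m<q(u)\big)\,du .$$

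For fixed $u$, we have $y_u\to0$ and $q(u)\to|u|^{-\alpha}$. By Lemma 5, $W(y_u)/m\to1$ almost surely under $\mathbb P^0$.

By (1), $q(u)\le C|u|^{-\alpha}$, so the first integrand vanishes outside a ball that does not depend on $\lambda$ or $t$. It tends to zero for $|u|>1$. This proves both statements about $n_+$. The second integrand tends to one for $|u|<1$, and Fatou's lemma gives the last inequality. ∎

## 4. Sparse regions

It remains to control users who are covered because their interference is much smaller than $m$.

Let $\Psi$ be any simple stationary point process of finite intensity that is almost surely nonempty. For $x\in\Psi$ and $y\in\mathbb R^d$, put
$$V_x(y)=1+\sum_{z\in\Psi\setminus\{x\}}\ell(|z-y|),\qquad U(y)=1+\sum_{z\in\Psi}\bar\ell(|z-y|).$$
Write $U=U(0)$ and $V=\min_xV_x(0)$. The minimum is attained at the point nearest to the origin. Also
$$U\le1+V_x(0)\le2V_x(0)\quad\text{for every }x\in\Psi.$$
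Define
$$N(T,w)=\mathbb E\#\{x\in\Psi:\ \ell(|x|)>TV_x(0),\ V_x(0)<w\}.$$

**Lemma 7.** There is a constant $C$, depending only on $\ell$ and $d$, such that for all $\Psi$ and all $T,w>0$,
$$N(T,w)\le CT^{-\delta}\,\mathbb E\big[U^{1-\delta};\,U<Cw\big],\tag{8}$$
$$N(T,w)\le CT^{-\delta}\,\mathbb P(V<Cw).\tag{9}$$

*Proof.* Suppose that radii $\rho(x)\ge0$ are assigned to the points of $\Psi$ by a translation-invariant rule. Then
$$\mathbb E\#\{x\in\Psi:|x|<\rho(x)\}=\mathbb E\sum_{x\in\Psi\cap B_1}\rho(x)^d .\tag{10}$$
Indeed, by the Campbell–Mecke formula both sides equal $\kappa\,\mathbb E^0[\rho(0)^d]$ times the intensity. We include translation-invariant restrictions on $x$ by setting $\rho(x)=0$ when they fail.

*Proof of (8).* A point $x$ counted by $N$ satisfies $\ell(|x|)>TU/2$, and its existence implies $U<2w$.

For $r>1$ we have $\ell(r)^\delta\le C\bar\ell(r)$, since $\delta\ge1$. So the number of counted points outside $B_1$ is at most
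$$\mathbf 1\{U<2w\}\sum_{|x|>1}\Big(\frac{2\ell(|x|)}{TU}\Big)^\delta\le CT^{-\delta}U^{1-\delta}\,\mathbf 1\{U<2w\}.$$

For $|x|\le1$, (3) gives $U/D\le U(x)\le DU$. By (1), a counted point in $B_1$ therefore satisfies $|x|<C(TU(x))^{-1/\alpha}$ and $U(x)<2Dw$. By (10), the expected number of such points is at most
$$CT^{-\delta}\,\mathbb E\sum_{x\in\Psi\cap B_1}U(x)^{-\delta}\mathbf 1\{U(x)<2Dw\}\le CT^{-\delta}\,\mathbb E\big[\Psi(B_1)U^{-\delta};\,U<2D^2w\big].$$
Since $\Psi(B_1)\le U/\bar\ell(1)$, this proves (8).

*Proof of (9).* No point is counted unless $V<w$. Over all points except the nearest, the numbers $\ell(|x|)/V$ sum to at most $1$. Their $\delta$-th powers then also sum to at most $1$, so at most $T^{-\delta}$ of these points are counted.

It remains to bound the probability $\pi_0$ that the nearest point is counted. Put $T_1=\max(\ell(1),D)$. If $T\le T_1$, the bound $\pi_0\le\mathbb P(V<w)$ suffices. So assume $T>T_1$. For $x\in\Psi$, put
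$$v(x)=V_x(x),\qquad b(x)=\tfrac12c_1v(x)^{-1/\alpha}\le\tfrac12 .$$

Suppose that the nearest point $x$ is counted. Then $\ell(|x|)>TV\ge T$, so $|x|<1$. By (2), every other point $z$ satisfies
$$\ell(|z|)<V<\ell(|x|)/D\le\ell(2|x|),$$
so $|z|>2|x|$. Hence $|z-x|\ge\max(|z|/2,|z|-1)$, and (2) gives $v(x)\le DV<Dw$. Since $\ell(|x|)>Tv(x)/D$, (1) gives $|x|<CT^{-1/\alpha}b(x)$.

By (10), multiplying all radii by a constant multiplies the expected count by its $d$-th power. Therefore
$$\pi_0\le CT^{-\delta}\,\mathbb E\#\{x\in\Psi:\ |x|<b(x),\ v(x)<Dw\}.\tag{11}$$

Distinct points $x,z$ satisfy $|z-x|\ge2b(x)$. This is clear if $|z-x|>1$. Otherwise it follows from $v(x)\ge(c_1/|z-x|)^\alpha$. Thus the open balls with centres $x$ and radii $b(x)$ are disjoint, and the count in (11) is at most one.

If a point $x$ is counted in (11), every other point $z$ satisfies
$$|z|\ge|z-x|-b(x)\ge\max(|z-x|/2,\ |z-x|-1).$$
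By (2), $V\le V_x(0)\le Dv(x)<D^2w$. So the expectation in (11) is at most $\mathbb P(V<D^2w)$, which proves (9). ∎

From now on we take
$$\Phi'=\{x\in\Phi:h_x\ge1\},\qquad\Psi=L^{-1}\Phi'.$$
The process $\Phi'$ is an independent thinning of $\Phi$ with retention probability $p=\mathbb P(h\ge1)$. We have $p>0$ because $\mathbb Eh=1$.

**Lemma 8.** (a) Let $\alpha<d$ and $a>0$. Suppose that $\mathbb P(\Phi(B_r)<\varepsilon r^d)=o(r^{-da(1-d/\beta)})$ for some $\varepsilon>0$. Then, for some $\eta_0>0$,
$$\mathbb E[U^{-a};\,U<\eta_0m]=o(\lambda^{-a}).$$

(b) Let $\alpha=d$ and assume (S). Then $\mathbb P(V<\eta_0m)=o(1/\ln\lambda)$ for some $\eta_0>0$.

*Proof.* By the Chernoff bound, $\Phi'$ satisfies the same hypothesis as $\Phi$, with $\varepsilon'=p\varepsilon/2$ in place of $\varepsilon$.

(a) First let $\beta<\infty$. For $s\ge1$ we have $U\ge cs^{-\beta}\Phi'(B_{sL})$. With this $c$, put $\eta_1=c\varepsilon'$. Given $0<u\le\eta_1\lambda$, choose $s=(\eta_1\lambda/u)^{1/(\beta-d)}\ge1$. Then $U<u$ implies $\Phi'(B_{sL})<\varepsilon'(sL)^d$. Since $sL\ge L$, we obtain, uniformly in $u$,
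$$\mathbb P(U<u)\le o(1)\,(\lambda s^d)^{-a(1-d/\beta)}=o(\lambda^{-a})\,u^{ad/\beta}.$$
For $\beta=\infty$, the same final bound follows from $U\ge\bar\ell(1)\Phi'(B_L)$, with $\eta_1=\bar\ell(1)\varepsilon'$.

Since $U\ge1$ and $d/\beta<1$,
$$\mathbb E[U^{-a};U<\eta_1\lambda]\le\sum_{j\ge0}2^{-ja}\,\mathbb P\big(U<\min(2^{j+1},\eta_1\lambda)\big)=o(\lambda^{-a}).$$
Take $\eta_0=\eta_1/\gamma$.

(b) Let $J=\{j\in\mathbb Z:\sqrt L\le2^j\le L\}$, so that $|J|\asymp\ln\lambda$. The sum $\sum_{j\in J}2^{-jd}\mathbf 1\{|z|\le2^j\}$ is at most $2|z|^{-d}$, and it vanishes for $|z|>L$. So (1) gives
$$V\ge c\lambda\sum_{j\in J}2^{-jd}\big(\Phi'(B_{2^j})-1\big)_+ .$$
Call $j$ *sparse* if $\Phi'(B_{2^j})<\varepsilon'2^{jd}$. For large $\lambda$, each index that is not sparse contributes at least $\varepsilon'/2$ to the sum. Hence, for a suitable $\eta_0$, the event $V<\eta_0m$ forces more than half of the indices to be sparse. By Markov's inequality, this has probability at most
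$$2\max_{j\in J}\mathbb P(j\text{ is sparse})=o(1/\ln\lambda).\qquad∎$$

## 5. Proofs of Theorems 1 and 2

For $\eta_0>0$, put
$$\Delta=\begin{cases}\mathbb E[U^{1-\delta};\,U<\eta_0m],&\alpha<d,\\ \mathbb P(V<\eta_0m),&\alpha=d.\end{cases}$$
Under (S), Lemma 8, with $a=\delta-1$ when $\alpha<d$, lets us choose $\eta_0$ so that
$$\Delta=o(M^{-\delta}).\tag{12}$$

Let $c_0=\min(1,\sigma^2)$ if $\sigma^2>0$, and let $c_0=1/2$ if $\sigma^2=0$. Let $\Omega_\lambda$ be the event that $W_x\ge c_0(1+I_x)$ for all $x\in\Phi$. If $\sigma^2>0$, this event always holds.

All gains in $\Phi'$ are at least one, so $V\le1+I_x$ for every $x\in\Phi$. If $\sigma^2=0$ and $\Omega_\lambda$ fails, then some $I_x<1$, and hence $V<2$ and $U<4$. Thus, for large $\lambda$,
$$\mathbb P(\Omega_\lambda^c)\le C\Delta\,\mathbf 1\{\sigma^2=0\}.\tag{13}$$

Define
$$n_-(t)=\mathbb E\#\{x\in\Phi:\ M\ell_x>tW_x,\ c_0(1+I_x)\le W_x<\eta m\}.$$
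The condition on $x$ does not involve $h_x$. Requiring also that $x\in\Phi'$ therefore multiplies this expectation by exactly $p$. For $x\in\Phi'$ we have $V_{x/L}(0)\le1+I_x$. Hence, for a sufficiently small fixed $\eta$, Lemma 7 gives
$$n_-(t)\le p^{-1}N\Big(\frac{c_0t}{M},\frac{\eta m}{c_0}\Big)\le CM^\delta\Delta\,t^{-\delta}\qquad\text{for all }t>0.\tag{14}$$

On $\Omega_\lambda$, every point with $M\ell_x>tW_x$ is counted in $n_+$ or in $n_-$. Since $h_x$ is independent of $\Phi$ and of the other gains, the union bound gives
$$\mathbb P(MZ>t,\ \Omega_\lambda)\le n_+(t)+n_-(t),\tag{15}$$
$$\mathbb P(M\cdot\mathrm{SINR}^{\max}>t,\ \Omega_\lambda)\le\mathbb E\big[n_+(t/h)+n_-(t/h);\ h>0\big].\tag{16}$$
The bounds (13)–(16) hold for any $\eta_0>0$ and do not use (S).

**Proof of Theorem 2.** We first claim that, for all sequences $\lambda_n\to\infty$ and $t_n>0$,
$$\liminf_n\frac{\mathbb P(MZ>t_n)}{G_0(t_n)}\ge1,
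\qquad\text{and under (S)}\quad
\limsup_n\frac{\mathbb P(MZ>t_n,\ \Omega_{\lambda_n})}{G_0(t_n)}\le1.\tag{17}$$
By passing to subsequences, we may assume that $t_n$ is bounded or that $t_n\to\infty$.

Suppose that $t_n$ is bounded. Then $G_0(t_n)$ is bounded away from zero, by (4) and monotonicity. Convergence in law to an atomless limit implies uniform convergence of distribution functions. So (7) gives (17).

Suppose that $t_n\to\infty$. The first inequality follows from Lemma 6 and (4). The second follows from these together with (12), (14) and (15).

The sequences were arbitrary, so the bounds in (17) are uniform in $t$. With (12) and (13), we obtain a function $\theta(\lambda)\to0$ such that, for all $t>0$,
$$(1-\theta)G_0(t)\le\mathbb P(MZ>t)\le(1+\theta)G_0(t)+\theta M^{-\delta}\mathbf 1\{\sigma^2=0\}.$$
Only the upper bound uses (S). Condition on $h_{x^*}$, take $t=MT/h_{x^*}$ when $h_{x^*}>0$, and integrate. This proves the theorem for nearest association.

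For strongest association, it suffices to prove (17) with $M\cdot\mathrm{SINR}^{\max}$ and $G^{\max}$ in place of $MZ$ and $G_0$. Bounded $t_n$ are handled by (7), as before.

Let $t_n\to\infty$. The lower bound follows from the result for nearest association, because $\mathrm{SINR}^{\max}\ge\mathrm{SINR}^{\rm near}$ and, by (6), $G^{\rm near}(t)\sim G^{\max}(t)$.

For the upper bound, Lemma 6, (12) and (14) show that for each $h>0$ the quantity
$$t_n^\delta\big(n_+(t_n/h)+n_-(t_n/h)\big)$$
is at most $Ch^\delta$ and has upper limit at most $\kappa h^\delta$. The reverse Fatou lemma, (16) and (6) complete the proof. ∎

**Proof of Theorem 1.** If $\mathbb Eh^\delta<\infty$, parts (a) and (b) follow from Theorem 2 and (6), since $MT\to\infty$. If $\mathbb Eh^\delta=\infty$, the same argument gives an infinite limit for nearest association, and hence also for strongest association.

For (c), Chebyshev's inequality gives
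$$\mathbb P\big(\Phi(B_r)<\kappa r^d/2\big)=O(r^{-d})=o\big(r^{-d(1-d/\beta)}\big).\tag{18}$$
If $\alpha>d/2$, then $\lambda M^{-\delta}\to\infty$, and part (a) applies. If $\alpha=d/2$, then (18) is condition (S), and part (b) applies.

If $\alpha<d/2$, then $\delta>2$. By (18) and Lemma 8(a) with $a=1$, we can choose $\eta_0$ so that
$$\Delta\le\mathbb E[U^{-1};U<\eta_0m]=o(1/\lambda).$$
Lemma 6, (13), (14) and (16) then give $\mathbb P(\mathrm{SINR}^{\max}>T)\le C(M^{-\delta}+\Delta)=o(1/\lambda)$. So $\tau\to0$ under both rules. ∎

## 6. Proof of Theorem 3

**Construction.** Take an increasing sequence $2\le\lambda_k\to\infty$, indexed by $k\ge1$. Take a nondecreasing sequence $s_k\ge1$ such that
$$\lambda_k\int_{|y|>s_k}\ell(|y|)\,dy\le K_0,$$
where $K_0$ depends only on $\ell$ and $d$. Put $r_k=4s_k\lambda_k^{1/d}$.

Tile $\mathbb R$ by a stationary renewal sequence of blocks. A block of type $k$ has length $2r_k$, and the renewal law gives type $k$ a probability proportional to $2^{-k}/r_k$. By length biasing, the block covering a fixed point has type $k$ with probability $2^{-k}$, and the point is uniformly placed in it.

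Let $\xi=A$ on the left half of every block, where $A=2-\sum_k2^{-k}/\lambda_k\in[1,2]$. Let $\xi=1/\lambda_k$ on the right half of each block of type $k$.

Given $\xi$, let $\Phi$ be a Poisson process on $\mathbb R^d$ with intensity $\xi(y_1)$ at $y$. It is simple and stationary, and it has intensity one. It is ergodic, because the renewal tiling is ergodic and a Cox process with an ergodic directing measure is ergodic [8, §12.3].

**Coverage.** Set $\lambda=\lambda_k$. With probability $2^{-k}/4$, the point $0\in\mathbb R$ lies in the right half of a block of type $k$, at distance at least $r_k/4$ from both ends of that half. Given such a $\xi$, the rescaled stations form a Poisson process with intensity $1$ on $B_{s_k}$ and at most $2\lambda_k$ elsewhere.

The power received from outside $B_1$ then has conditional mean at most $K=\int_{|y|>1}\ell(|y|)\,dy+2K_0$. So it is at most $2K$ with conditional probability at least $1/2$.

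Choose $\rho\in(0,1]$ with $\ell(\rho)>T(\sigma^2+2K)$. Consider the event that $B_1$ contains exactly one station, that this station lies in $B_\rho$, and that its gain is at least one. Given $\xi$, this event has probability $p\kappa\rho^de^{-\kappa}$ and is independent of the stations outside $B_1$.

On the intersection of these events, the nearest station covers the user. Hence, under both rules,
$$\mathbb P(\mathrm{SINR}>T)\ge c_T2^{-k}\quad\text{at }\lambda=\lambda_k,\tag{19}$$
where $c_T>0$ does not depend on the sequences.

**Part (b).** Choose $\lambda_k$ with $f(\lambda_k)\le4^{-k}$, and apply (19).

**Part (a).** Since $\ell(r)\le Cr^{-\beta}$ for $r\ge1$, we may take $s_k=\lambda_k^{1/(\beta-d)}$. Define $\lambda_k$ by $M(\lambda_k)^\delta=Q2^k$, where $Q$ is a large constant. By (19),
$$\limsup_{\lambda\to\infty} M^\delta\,\mathbb P(\mathrm{SINR}>T)\ge c_TQ.$$
For large $Q$, this exceeds the value in Theorem 1(b).

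It remains to bound the probability in (S). We have $\lambda_k=(r_k/4)^{d(1-d/\beta)}$, and so $2^{-k}=QM(\lambda_k)^{-\delta}=O(\varphi(r_k))$. The probability that a block covering $r/2$ or $-r/2$ is longer than $r/4$ is therefore at most
$$2\sum_{k:\,r_k>r/8}2^{-k}=O(\varphi(r)).$$
Otherwise $[-r/2,r/2]$ contains complete blocks of total length at least $r/2$. Then $\xi\ge1$ on a subset of this interval of length at least $r/4$, so $\int_{B_r}\xi(y_1)\,dy\ge cr^d$. By the Chernoff bound,
$$\mathbb P\big(\Phi(B_r)<cr^d/2\big)\le O(\varphi(r))+e^{-cr^d/8}=O(\varphi(r)).\qquad∎$$

## 7. Proof of Corollary 4

The relative error in Theorem 2 is uniform in $T$. We may therefore integrate or maximize over $T=t/M$, which gives
$$\mathrm{ASE}\sim\frac{\lambda}{\ln2}\int_0^\infty\frac{G(t)}{M+t}\,dt,\qquad
\tau^*\sim\frac{\lambda}{\ln2}\,\sup_{t>0}\,\ln(1+t/M)\,G(t).$$
Since $M\ln(1+t/M)$ increases to $t$ as $M\to\infty$, the product of $M$ and the last supremum increases to $\sup_t tG(t)$.

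(a) By monotone convergence, the product of $M$ and the integral tends to $\mathbb EY$. Also $\sup_ttG(t)\le\mathbb EY$. For strongest association, $\mathbb EY$ is finite by (5), since $\delta>1$. For nearest association, (4) gives
$$\mathbb EY=\mathbb ER^{-\alpha}\le\int_0^\infty\min(1,\kappa t^{-\delta})\,dt=\frac{\kappa^{\alpha/d}}{1-\alpha/d}.$$
For a Poisson process, $\kappa R^d$ is a standard exponential variable, so $\mathbb ER^{-\alpha}=\kappa^{\alpha/d}\,\Gamma(1-\alpha/d)$. The ratio is therefore at most $1/\Gamma(2-\alpha/d)$. This is less than $1.13$, because $\Gamma>0.8856$ on $[1,2]$.

(b) Here $\delta=1$ and $\mathbb Eh=1$. By (5) and (6), $tG(t)\le\kappa$ and $tG(t)\to\kappa$. Thus $\sup_ttG(t)=\kappa$, and the integral is asymptotic to $\kappa(\ln M)/M$. Now substitute $M=\kappa\ln\lambda$.

(c) We use Breiman's lemma [10]. It states that if $\mathbb P(h>t)$ is regularly varying with index $-\nu$, and $X\ge0$ is independent of $h$ and has a finite moment of some order greater than $\nu$, then $\mathbb P(hX>t)\sim\mathbb E[X^\nu]\,\mathbb P(h>t)$.

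By (4), the lemma applies to $X=R^{-\alpha}$ when $\nu<\delta$. With Theorem 2, this proves the stated asymptotic. Hence, for $\alpha<d/\nu$, the throughput is regularly varying in $\lambda$ with index $1-\nu(1-\alpha/d)$.

If $1<\nu<2$, this index changes sign at $\alpha=d(1-1/\nu)$, which is less than $d/\nu$. For the remaining exponents $\alpha\ge d/\nu>d/2$, Theorem 1(a) gives $\tau\to\infty$. ∎
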